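# The Eulerian-Lagrangian length-scale of synthetic turbulence with an arbitrary spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the one-particle Lagrangian structure function of a Kinematic Simulation, or of an isotropic Gaussian flow, is given by an explicit Eulerian formula. The error bound is uniform in the spectrum, the time dependence and the Reynolds number, and its order is attained. In three dimensions a time-averaged version gives two-sided bounds at all time lags. We deduce both exponents reported by Khan and Vassilicos, their prefactors and the crossover between them. We also show that no choice of frequencies yields Kolmogorov's Lagrangian law with a bounded constant, and that fractional Gaussian flows have no Lagrangian intermittency.

## I. Introduction

The spreading of a substance in a turbulent flow is governed by the velocity $v(t)$ of fluid particles [1], whereas flows are usually specified through their Eulerian velocity $u(x,t)$. A theory of turbulent diffusion has to connect the two. The simplest test is the Lagrangian structure function $\langle\delta v^2(\tau)\rangle$, the mean square change of one component of $v$ in a time $\tau$. Kolmogorov similarity predicts the value $C_0\epsilon\tau$, where $\epsilon$ is the dissipation rate [2].

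Khan & Vassilicos [3] studied this quantity in Kinematic Simulation (KS) [4,5], with energy spectrum $k^{-p}$, $1<p<2$, and unsteadiness parameter $\lambda$. They measured $\langle\delta v^2\rangle\sim\tau^\alpha$, with $\alpha=p-1$ for small $\lambda$ and $\alpha=2(p-1)/(3-p)$ for large $\lambda$. They explained the second value by an inverse locality hypothesis involving the length $l_e(\tau)$ at which the Eulerian structure function equals the Lagrangian one.

Further simulations followed [6]. Reneuve & Chevillard [7] found nearly equal Lagrangian and Eulerian Hurst exponents in fractional Gaussian flows. They also reported Lagrangian intermittency in those flows, and called for a rigorous treatment.

The available formulas rest on approximations, namely Corrsin's independence hypothesis [8,9] and random sweeping [10,11]. The importance of sweeping in synthetic flows was established by formal and physical arguments in [12–14]. Colombo, Hess-Childs & Rowan [15] have used sweeping to prove uniqueness and separation estimates for trajectories in steady random fields. We know of no proof of the one-particle laws. Which of them are true, and for which spectra?

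We answer this question with no closure hypothesis. The approximating formula is the familiar sweeping formula. The new results are the error estimates and what follows from them. The proofs use the stationarity of the field seen from a particle [16] and the standard device of trial functions for its generator [17].

## II. Kinematic simulation

In dimension $d\ge2$ we consider

$$u(x,t)=\sum_{n=1}^N \mathrm{Re}\big[z_ne^{i(k_n\cdot x+\omega_nt)}\big],\qquad k_n\cdot z_n=0,\quad |k_n|=\kappa_n,\quad |z_n|^2=2e_n. \tag{1}$$

The numbers $\kappa_n\ge0$, $\omega_n$ and $e_n>0$ are arbitrary. The pairs $(k_n,z_n)\in\mathbb R^d\times\mathbb C^d$ are independent. The law of each pair is invariant under rotations, reflections and phase shifts $z_n\to e^{i\theta}z_n$. It is therefore invariant under $k_n\to-k_n$ at fixed $z_n$. We put $V^2=\sum e_n=dv'^2$.

Theorem 2 also requires that, for some $M$ and all $n$,

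$$e_n\le(1-1/M)V^2,\qquad \langle|\mathrm{Re}\,z_n|^{-3/2}\rangle\le Me_n^{-3/4}. \tag{2}$$

The model of [3] has $d=3$. Averaging over the release point makes its phases uniform and puts it in the form (1). In units where $v'=\kappa_1=1$, and with $H=(p-1)/2$,

$$\kappa_n=a^{n-1},\qquad \kappa_N=L/\eta,\qquad e_n\propto\kappa_n^{-p}\Delta k_n,\qquad \omega_n=\lambda\kappa_n^{1-H}. \tag{3}$$

Here the $\Delta k_n$ are the trapezoidal weights, and we take $1<a\le2$. Our $\lambda$ differs from that of [3] by a normalization factor.

This model satisfies (2) with an absolute $M$. Indeed, neighbouring $e_n$ are comparable. Also $|\mathrm{Re}\,z_n|^2=e_n(1+\cos\gamma\sin2\theta)$ for independent uniform angles $\gamma,\theta$, and this function has only isolated quadratic zeros.

Let $\dot X=v=u(X,t)$ with $X(0)=0$, and let

$$S(\tau)=\langle|v(\tau)-v(0)|^2\rangle=d\,\langle\delta v^2(\tau)\rangle .$$

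We compare $S$ with three Eulerian quantities:

$$S_0(\tau)=2\sum_n e_n\big\langle1-\cos[(\omega_n+k_n\cdot u(0,0))\tau]\big\rangle,$$

$$D(r)=\sum_n e_n\min(1,\kappa_n^2r^2),\qquad \sigma^2(\tau)=\sum_n e_n\min\big(1,(\omega_n^2+\kappa_n^2V^2)\tau^2\big).$$

A hat denotes the average $\widehat S(\tau)=\int_0^\infty e^{-t}S(t\tau)\,dt$. The sign $\asymp$ means equality up to constant factors. Let $S_x(r)$ be the spatial structure function of $u$, and $S_t(\tau)$ its temporal structure function at a fixed point. Comparing mode by mode gives

$$D(r)\asymp S_x(r),\qquad \sigma^2(\tau)\asymp S_x(V\tau)+\widehat S_t(\tau). \tag{4}$$

Gaussian flows are limits of (1). Consider a centred, stationary, homogeneous, incompressible Gaussian field, invariant under rotations and reflections, with $u$ and $\nabla u$ continuous. It is determined by its energy measure $\mu(d\kappa,d\omega)$.

If $\mu$ has all moments, take $e_n=V^2/N$ and points $(\kappa_n,\omega_n)$ whose empirical law tends to $\mu/V^2$ with all moments. For $d=3$ use the polarizations of [3]. The central limit theorem and bounds on local Sobolev norms give convergence in law in $C^1_{\rm loc}$. A general field is the limit of its mollifications.

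In both limits the trajectories converge and the moments of $v$ stay bounded. Theorems 1 and 2 therefore hold for these Gaussian flows, with sums replaced by integrals and

$$S_0(\tau)=2\int\big[1-e^{-v'^2\kappa^2\tau^2/2}\cos\omega\tau\big]\,d\mu. \tag{5}$$

## III. Results

### A. The structure function and the equivalent length-scale

**Theorem 1.** *For every field (1), every $\tau>0$ and every $q>0$,*

$$|S(\tau)-S_0(\tau)|\le C\,D\big(\tau\sigma(\tau)\big),\qquad \langle|v(\tau)-v(0)|^q\rangle\le C_q\,\sigma(\tau)^q. \tag{6}$$

*The constant $C$ depends only on $d$, and $C_q$ only on $d$ and $q$.*

The length $\tau\sigma$ bounds the typical departure of a path from a straight line. The error is thus at most the Eulerian structure function across that length, up to a constant.

This order is attained. Take two modes with $e_1=e_2=\frac12$, $\kappa_1=\omega_2=0$ and $\omega_1=\kappa_2=1$. Then $k_2\cdot X$ is driven by mode 1 alone, and direct integration gives

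$$S-S_0=\chi(\tau)-\chi(2\sin(\tau/2)),\qquad \chi(t)=\langle\cos(t\,k_2\cdot\mathrm{Re}\,z_1)\rangle .$$

As $\tau\to0$ this is asymptotic to $-\tau^4/(48d)$, while $D(\tau\sigma)=\tau^4/2$.

For very shallow spectra the error in (6) can be as large as $S_0$. The next theorem covers those spectra too, and all time lags.

**Theorem 2.** *Let $d=3$ and assume (2). For every $\tau>0$, with constants depending only on $M$,*

$$|\widehat S(\tau)-\widehat S_0(\tau)|\le C\,\frac{\sigma(\tau)^3}{V},\qquad \widehat S(\tau)\asymp\widehat S_0(\tau)\asymp S_x(V\tau)+\widehat S_t(\tau). \tag{7}$$

The lower bound needs some averaging: if all $\kappa_n=0$ and all $\omega_n=1$, then $S(2\pi)=0$.

**Theorem 3.** *Consider the model (3) with $1<p<2$ and $\lambda\ge0$, and put*

$$\ell(\tau)=\tau+(\lambda\tau)^{2/(3-p)}.$$

*There is $c_p>0$ such that for $\eta/L\le\ell\le c_p$, with constants depending only on $p$,*

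$$l_e\asymp\ell,\qquad S\asymp\ell^{\,p-1},\qquad |S/S_0-1|\le C\min(\tau^H,1/\lambda)^{p-1}. \tag{8}$$

*As $a\to1$, $\ell\to0$ and $\ell L/\eta\to\infty$, the ratio of the two sides of*

$$\langle\delta v^2(\tau)\rangle\simeq2(p-1)\int_0^\infty\kappa^{-p}\Big[1-e^{-\kappa^2\tau^2/2}\cos(\lambda\tau\kappa^{1-H})\Big]d\kappa \tag{9}$$

*tends to 1, uniformly in $\lambda$.*

With $\alpha=2(p-1)/(3-p)$, the right side of (9) is asymptotic to

$$2^{1-H}\Gamma(1-H)\,\tau^{p-1}\quad(\lambda\tau^H\to0),\qquad \frac{\pi\,(\lambda\tau)^\alpha}{\Gamma(\alpha)\sin(\pi\alpha/2)}\quad(\lambda\tau^H\to\infty).$$

For $p=5/3$ these are $2^{2/3}\Gamma(2/3)\,\tau^{2/3}$ and $\pi\lambda\tau$.

Both exponents of [3] are thus proved, and the choice between them is made by $\lambda\tau^H$. The inverse locality exponent holds in the window

$$\lambda^{-2/(p-1)}\ll\tau\ll\lambda^{-1},$$

where (9) reduces to the structure function at a fixed point. This window fills the inertial range only if $\lambda\gtrsim(L/\eta)^H$. For $p=5/3$ and the ratio $L/\eta=1690$ used in [3], $(L/\eta)^H\approx12$. At any fixed $\lambda$, a long enough inertial range shows the exponent $p-1$ at its small-scale end.

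### B. The field seen from the particle

To prove Theorems 1 and 2 we use units with $V=\tau=1$. We may assume $0<\sigma\le1$, since the case $\sigma=0$ is trivial. Write

$$u_n=\mathrm{Re}\,z_n,\qquad u=\sum u_n,\qquad \tilde u_n=\mathrm{Re}(iz_n)=\partial u_n/\partial\theta_n,$$

where $\theta_n$ is the uniform phase of $z_n$.

Seen from the particle, the amplitudes obey $\dot z_n=i(\omega_n+k_n\cdot u)z_n$, and $v=u$. By incompressibility, $k_n\cdot u$ does not involve $z_n$. The motion of the phases is therefore divergence-free and preserves the probability law. Its generator $\mathcal L$ is skew-adjoint for the product $(f,g)=\langle f\cdot g\rangle$, and

$$S(t)=2-2(u,e^{t\mathcal L}u).$$

We write $\|\cdot\|_q$ for $L^q$ norms, omitting $q=2$. We use Khintchine's inequality: independent centred vectors with $|Z_n|\le c_n$ satisfy $\|\sum Z_n\|_q\le C_q(\sum c_n^2)^{1/2}$.

Call a mode *slow* if $\omega_n^2+\kappa_n^2\le1$ and *fast* otherwise. Then

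$$\sigma^2=\sum_{\rm slow}e_n(\omega_n^2+\kappa_n^2)+\sum_{\rm fast}e_n .$$

Let $U=\sum_{\rm slow}u_n$ and $w=u-U$. We have $\mathcal LU=U_t+u\cdot U_x$, where

$$U_t=\sum_{\rm slow}\omega_m\tilde u_m,\qquad U_x=\sum_{\rm slow}k_m\otimes\tilde u_m .$$

Khintchine's and Hölder's inequalities give

$$\|u\|_q,\ \|U\|_q\le C_q,\qquad \|w\|_q,\ \|U_t\|_q,\ \|U_x\|_q,\ \|\mathcal LU\|_q\le C_q\sigma. \tag{10}$$

By stationarity, $\|v(1)-v(0)\|_q\le2\|w\|_q+\|\mathcal LU\|_q$ for $q\ge1$. This proves the second bound in (6), the case $q<1$ following by Hölder's inequality.

Put $y_n=\omega_n+k_n\cdot U$, which does not involve $z_n$. For functions $f_n:\mathbb R\to\mathbb C$ define the trial function

$$T[f]=\sum_n\mathrm{Re}[z_nf_n(y_n)].$$

Differentiating along the flow gives $\mathcal LT[f]=T[iyf]+R[f]$, with residual

$$R[f]=\sum_n\mathrm{Re}\big\{z_n\big[i(k_n\cdot w)f_n(y_n)+(k_n\cdot\mathcal LU)f_n'(y_n)\big]\big\}. \tag{11}$$

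**Lemma 1.** *Let $F_n=\sup(|f_n|+|f_n'|+|f_n''|)$. Then*

$$\|R[f]\|^2\le C\sigma^2\sum_n e_n\kappa_n^2F_n^2 .$$

*Suppose also that $d=3$, that (2) holds and that $\sigma^2\le\frac12$. Then $\langle|U|^{-3/2}\rangle\le C$, and for fast modes $\kappa_n^2F_n^2$ may be replaced by $\kappa_n\int(|f_n|^2+|f_n'|^2)\,dy$.*

*Proof.* The slow part of (11) is $w\cdot\Phi_0(U)+\mathcal LU\cdot\Phi_1(U)$, where

$$\Phi_0(\xi)=\sum_{\rm slow}k_n\otimes\mathrm{Re}[iz_nf_n(\omega_n+k_n\cdot\xi)]$$

and $\Phi_1$ has $f_n'$ in place of $if_n$. Let $K^2=\sum_{\rm slow}e_n\kappa_n^2F_n^2$.

For fixed $\xi$ the terms are independent and centred, and $\kappa_n\le1$. Hence $\|\Phi_j(\xi)\|_q+\|\nabla\Phi_j(\xi)\|_q\le C_qK$. Sobolev's inequality with $q>\max(d,8)$ gives $\|\sup_Q|\Phi_j|\|_8\le CK$ on each unit cube $Q$. Summing over a tiling by such cubes and using (10),

$$\langle|\Phi_j(U)|^4\rangle\le CK^4\sum_Q\mathbb P(U\in Q)^{1/2}\le CK^4 .$$

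The slow part therefore has norm at most $C\sigma K$.

For the fast part, condition on the slow modes and on all wavevectors. This fixes every $y_n$ and leaves the fast $z_n$ independent and centred. The conditional $L^4$ norms of $w$ and $\mathcal LU$ are at most $C\sigma W$, where

$$W=1+\big(|U_t|+(1+|U|)|U_x|\big)/\sigma .$$

The variable $W$ depends only on slow modes and has bounded moments. The conditional Hölder and Khintchine inequalities bound the squared norm of the fast part by

$$C\sigma^2\sum_{\rm fast}e_n\kappa_n^2\big\langle W^2(|f_n|^2+|f_n'|^2)(y_n)\big\rangle. \tag{12}$$

This proves the first claim.

Now let $d=3$, and condition on $\rho_n=|u_n|$ for the slow modes. Their directions are independent and uniform. We claim that the conditional mean of $|U|^{-3/2}$ is at most $C(\sum\rho_n^2)^{-3/4}$. By scaling, take $\sum\rho_n^2=1$.

If some $\rho_n^2>\frac12$, use $|U|\ge\rho_n\sin\vartheta$, where $\vartheta$ is the angle between $u_n$ and $U-u_n$. Averaging over the direction of $u_n$ gives the claim.

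Otherwise use $|\sin x/x|\le(1+x^2/3)^{-1/2}$ and the concavity of the logarithm. The Fourier transform of $|x|^{-3/2}$ then bounds the mean by

$$C\int_0^\infty t^{1/2}\prod_n\Big|\frac{\sin\rho_nt}{\rho_nt}\Big|\,dt\le C\int_0^\infty\frac{t^{1/2}\,dt}{1+t^2/6}<\infty ,$$

and the claim follows.

Since $\sum_{\rm slow}e_n\ge\frac12$, Jensen's inequality gives $(\sum\rho_n^2)^{-3/4}\le C\sum e_n(\rho_n^2/e_n)^{-3/4}$. By (2), $\langle|U|^{-3/2}\rangle\le C$.

Given the slow modes, a fast $y_n$ is uniform on an interval of length $2\kappa_n|U|$. So for $\varphi\ge0$, by Hölder's inequality,

$$\langle W^2\varphi(y_n)\rangle\le\frac{\langle W^2/|U|\rangle}{2\kappa_n}\int\varphi\le\frac C{\kappa_n}\int\varphi. \tag{13}$$

Inserting this in (12) completes the proof. ∎

Let $\mathcal A$ be the set of modes with $\kappa_n\le1/\sigma$. It contains all slow modes. Let $\mathcal B$ be its complement, and write $u=u_{\mathcal A}+u_{\mathcal B}$. Then

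$$D(\sigma)=\sigma^2\sum_{\mathcal A}e_n\kappa_n^2+\|u_{\mathcal B}\|^2. \tag{14}$$

The velocity of the modes in $\mathcal A$ along the straight line $x=Ut$ is

$$g(t)=\sum_{\mathcal A}g_n(t),\qquad g_n(t)=\mathrm{Re}(z_ne^{iy_nt}).$$

By (11) its residual is

$$R(t)=\mathcal Lg-\dot g=\sum_{\mathcal A}(k_n\cdot Y)\,h_n,\qquad Y=w+t\,\mathcal LU,\qquad h_n=\mathrm{Re}(iz_ne^{iy_nt}).$$

Averaging the $n$th term of $g$ over $\theta_n$ gives

$$(u,g(t))=\sum_{\mathcal A}e_n\langle\cos y_nt\rangle,\qquad (u_{\mathcal B},g(t))=0. \tag{15}$$

The next lemma shows that the residual is almost orthogonal to $g$. This makes the errors in our theorems quadratic in the residual.

**Lemma 2.** *With $b_n=\min(\kappa_n,\kappa_n^2)$,*

$$|(g(s),R(t))|\le C(1+|s|+|t|)^5\,\sigma^2\sum_{\mathcal A}e_nb_n .$$

*Proof.* Write $Y=\sum Y_m$, with $Y_m=u_m$ for fast $m$ and $Y_m=t(\omega_m+k_m\cdot u)\tilde u_m$ for slow $m$. Put $P_n=k_n\otimes h_n$ and $g_l=g_l(s)$. Since $k_n\cdot Y_n=0$,

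$$(g(s),R(t))=\sum_{l,n\in\mathcal A}\ \sum_{m\ne n}\big\langle(Y_m\otimes g_l):P_n\big\rangle .$$

Each of the three factors involves only its own wavevector. Let a bar denote the average over the sign of that wavevector. Then $\bar Y_m$ is $u_m$ or $t\omega_m\tilde u_m$, which depends on mode $m$ alone, and

$$\bar g_l=\cos(s\,k_l\cdot U)\,\mathrm{Re}(z_le^{i\omega_ls}),\qquad \bar P_n=-\sin(t\,k_n\cdot U)\,k_n\otimes\mathrm{Re}(z_ne^{i\omega_nt}).$$

Let $\delta_nF=F-F|_{z_n=0}$. Since $\bar P_n$ has zero mean over $\theta_n$, any factor $F$ multiplying it in an average may be replaced by $\delta_nF$.

In the following estimates, $\lesssim$ allows polynomial factors in $|U|$, $|u|$, $|s|$ and $|t|$. These are controlled by (10), and each product below has degree at most five in $(s,t)$. For $l\ne n$,

$$|\bar P_n|\lesssim\sqrt{e_n}\,b_n,\qquad |\delta_n\bar g_l|\lesssim\sqrt{e_le_n}\,b_l,\qquad |\delta_l\bar P_n|\lesssim\sqrt{e_le_n}\,\kappa_n^2 .$$

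The last two quantities vanish when the removed mode is fast. There are three cases.

(i) *$l=n$.* Averaging over the sign of $k_m$ leaves $\langle(k_n\cdot\bar Y_m)\,g_n\cdot h_n\rangle$. The factor $g_n\cdot h_n$ depends only on mode $n$ and on $k_n\cdot U$. For fast $m$ the average vanishes by independence. For slow $m$ we have $k_n\cdot\bar Y_m=t\omega_m\,\partial(k_n\cdot U)/\partial\theta_m$. The integrand is then the $\theta_m$-derivative of a periodic function, and the average again vanishes.

(ii) *$l,m,n$ distinct.* Put $Y'=\sum_{m\ne l,n}\bar Y_m$. It is independent of modes $l$ and $n$, and $\|Y'\|_q\le C_q(1+|t|)$. Since $\delta_n\bar g_l$ has zero mean over $\theta_l$, the sum over $m$ equals

$$\big\langle(Y'\otimes\delta_n\bar g_l):\delta_l\bar P_n\big\rangle .$$

This vanishes unless $l$ and $n$ are both slow. In that case it is $\lesssim e_lb_l\,e_nb_n$.

(iii) *$m=l\ne n$.* The term equals $\langle\delta_n(\overline{Y_l\otimes g_l}):\bar P_n\rangle$. For fast $l$ the first factor is $u_l\otimes\delta_n\bar g_l$, which vanishes unless $n$ is slow. For slow $l$,

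$$\overline{Y_l\otimes g_l}=t\,\tilde u_l\otimes\big[\omega_l\bar g_l+(k_l\cdot u)\sin(s\,k_l\cdot U)\,\mathrm{Re}(iz_le^{i\omega_ls})\big],$$

and removing mode $n$ changes this by $\lesssim e_l\kappa_l^2\sqrt{e_n}$. In both situations the term is $\lesssim e_lb_l\,e_nb_n$.

Every surviving pair $(l,n)$ thus contains a slow mode and contributes $\lesssim e_lb_l\,e_nb_n$. Since $\sum_{\rm slow}e_nb_n\le\sigma^2$, the lemma follows. ∎

### C. Derivation of the theorems

*Proof of Theorem 1.* Write $D=D(\sigma)$. Duhamel's formula reads

$$e^{t\mathcal L}u=g(t)+\int_0^te^{(t-t')\mathcal L}R(t')\,dt'+e^{t\mathcal L}u_{\mathcal B}.$$

For $|t|\le1$, Lemma 1 and (14) give $\|R(t)\|+\|u_{\mathcal B}\|\le C\sqrt D$. Hence $\|e^{t\mathcal L}u-g(t)\|\le C\sqrt D$.

Pairing Duhamel's formula at $t=1$ with $u$ gives

$$(u,e^{\mathcal L}u)=(u,g(1))+\int_0^1\big(e^{(t-1)\mathcal L}u,R(t)\big)\,dt+(e^{-\mathcal L}u,u_{\mathcal B}).$$

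In the last two terms, replace $e^{s\mathcal L}u$ by $g(s)$ at a cost $O(D)$. The integral is then $O(D)$ by Lemma 2 and (14). The last term vanishes by (15). Thus

$$(u,e^{\mathcal L}u)=\sum_{\mathcal A}e_n\langle\cos y_n\rangle+O(D).$$

Given the slow modes and the wavevectors, $w$ is centred. Taylor's formula therefore gives

$$|\langle\cos(y_n+k_n\cdot w)-\cos y_n\rangle|\le\tfrac12\kappa_n^2\sigma^2 .$$

By (14), these errors and the modes in $\mathcal B$ together change the sum by at most $D$. This proves (6). ∎

*Proof of Theorem 2.* The first bound is trivial for $\sigma^2>\frac12$, so assume $\sigma^2\le\frac12$. Let $G=(1-\mathcal L)^{-1}$, so that $\widehat S=2-2(u,Gu)$. Skew-adjointness gives

$$\|G\|\le1,\qquad \|G\mathcal Lf\|\le\|f\|,\qquad (f,Gf)=\|Gf\|^2=\|G^*f\|^2 .$$

We first show that $Gu_{\mathcal B}$ is small. For $n\in\mathcal B$ put $\gamma_n=\sigma\kappa_n>1$ and $f_n(y)=(\gamma_n-iy)^{-1}$. Put $f_n=0$ on $\mathcal A$. Then

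$$u_{\mathcal B}=T[\gamma f]-\mathcal LT[f]+R[f].$$

Both $\int|f_n|^2$ and $\int|f_n'|^2$ are at most $\pi/\gamma_n$. Orthogonality of fast modes and (13) give

$$\|T[f]\|^2\le\|T[\gamma f]\|^2\le C\sum_{\mathcal B}e_n\gamma_n/\kappa_n\le C\sigma^3 .$$

Lemma 1 gives $\|R[f]\|^2\le C\sigma^2\sum_{\mathcal B}e_n\kappa_n/\gamma_n\le C\sigma^3$. Hence $\|Gu_{\mathcal B}\|^2\le C\sigma^3$.

Next put

$$g_\pm=\int_0^\infty e^{-t}g(\pm t)\,dt,\qquad R_\pm=\int_0^\infty e^{-t}R(\pm t)\,dt .$$

These are the trial functions and residuals for $f_n=(1\mp iy)^{-1}$ on $\mathcal A$, so $(1\mp\mathcal L)g_\pm=u_{\mathcal A}\mp R_\pm$. Therefore

$$Gu=g_++G(u_{\mathcal B}+R_+),\qquad G^*u=g_-+G^*(u_{\mathcal B}-R_-).$$

Together with (15), this gives

$$(u,Gu)=(u,g_+)+(g_-,R_+)+\big(u_{\mathcal B}-R_-,\,G(u_{\mathcal B}+R_+)\big).$$

The fast modes in $\mathcal A$ satisfy $\sum e_n\kappa_n\le\sigma$. So Lemma 1 gives $\|R_\pm\|^2\le C\sigma^3$, and Lemma 2 gives $|(g_-,R_+)|\le C\sigma^3$. The last term is at most

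$$(\|Gu_{\mathcal B}\|+\|R_-\|)(\|Gu_{\mathcal B}\|+\|R_+\|)\le C\sigma^3 .$$

With $\phi(y)=(1+y^2)^{-1}$, we conclude that

$$(u,Gu)=\sum_{\mathcal A}e_n\langle\phi(y_n)\rangle+O(\sigma^3).$$

We compare this with $1-\widehat S_0/2=\sum_ne_n\langle\phi(y_n+k_n\cdot w)\rangle$. The first-order Taylor terms vanish as before, and the slow modes contribute $O(\sigma^4)$ to the difference.

For fast $n$, condition on the fast modes. Since $U$ is isotropic and independent of them, $y_n$ has density at most $\langle|U|^{-1}\rangle/(2\kappa_n)\le C/\kappa_n$. The functions $\phi$ and $\phi''$ are integrable. A fast mode therefore contributes at most $Ce_n\kappa_n\sigma^2$ if it lies in $\mathcal A$, and at most $Ce_n/\kappa_n$ if it lies in $\mathcal B$. Both are at most $Ce_n\sigma$, and summation gives the first bound in (7).

For the second, note that $k_n\cdot u$ is symmetric. It has variance $\kappa_n^2(1-e_n)/3\ge\kappa_n^2/(3M)$ and fourth moment at most $C\kappa_n^4$. By the Paley–Zygmund inequality, $|\omega_n+k_n\cdot u|\ge|\omega_n|+c\kappa_n$ with probability at least $c$. Since $1-\phi(y)\asymp\min(1,y^2)$, we get $\widehat S_0\asymp\sigma^2$.

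The first bound now gives $\widehat S\asymp\sigma^2$ whenever $\sigma\le\sigma_0$, for some $\sigma_0(M)>0$. By the spectral theorem, $\widehat S$ is nondecreasing in $\tau$ and at most 2. The function $\sigma(\tau)$ is continuous and nondecreasing, with $\sigma(0)=0$. So $\widehat S\asymp1\asymp\sigma^2$ when $\sigma>\sigma_0$. Equation (4) completes the proof. ∎

*Proof of Theorem 3.* We return to the units of (3). Each octave $[k,2k]\subset[1,\kappa_N]$ holds energy $\asymp k^{-2H}$. Hence $D(r)\le Cr^{2H}$ for all $r$, and $D(r)\asymp r^{2H}$ for $1/\kappa_N\le r\le1$. Since $H<\frac12$,

$$S_0\le C\sigma^2\le C\sum_ne_n\min\big(1,(\kappa_n\ell)^{2-2H}\big)\le C\ell^{2H}.$$

For a lower bound, take the modes with $c_1/2\le\kappa_n\ell\le c_1$, where $c_1$ is a small constant, and let $c_p\le c_1/2$. For these modes $\Omega=(\omega_n+k_n\cdot u)\tau$ has a small second moment, and $\langle\Omega^4\rangle\le C\langle\Omega^2\rangle^2$. So $\langle1-\cos\Omega\rangle\ge\langle\Omega^2\rangle/4$. Also $\langle\Omega^2\rangle\ge c$, because one of the two terms of $\ell$ is at least $\ell/2$. Thus $S_0\asymp\ell^{2H}$.

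Theorem 1 now gives

$$|S/S_0-1|\le C\big(\tau/\ell^{1-H}\big)^{2H}\le C\min(\tau^H,1/\lambda)^{2H}.$$

Since $\tau\le c_p$, this is below $\frac12$ when $c_p$ is small. Hence $S\asymp\ell^{2H}$. The equation $S_x(l_e)=S$ then forces $l_e\asymp\ell$, by (4) and the bounds on the monotone function $D$.

As $a\to1$, $\max e_n\to0$, so $k_n\cdot u/\kappa_n$ tends to a standard normal variable, uniformly in $n$. Also $e_n\simeq6H\kappa_n^{-p}\Delta k_n$. In the variable $\xi=\kappa\ell$, the quantity $S_0/\ell^{2H}$ is a Riemann sum dominated by the integrable function $C\xi^{-p}\min(1,\xi^{2-2H})$. Its parameters $(\tau/\ell,\ \lambda\tau/\ell^{1-H})$ lie in a compact set that excludes the origin. The sum therefore converges uniformly, which gives (9). ∎

### D. Consequences for turbulent diffusion

*Kolmogorov's law.* Consider a flow covered by Theorem 2, with spectrum of order $\epsilon^{2/3}k^{-5/3}$ between the scales $\eta$ and $L$ and with any frequencies. Suppose $\langle\delta v^2(\tau)\rangle\le C_0\epsilon\tau$ for all $\tau$. Then $\widehat S(\tau)\le3C_0\epsilon\tau$, and (7) at $\tau=\eta/V$ gives

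$$C_0\ge c\,V(\epsilon\eta)^{-1/3}\asymp(L/\eta)^{1/3}.$$

No choice of time dependence keeps $C_0$ bounded as the Reynolds number grows. Models in which large eddies transport small ones [5,18] lie outside the class (1), and this bound does not apply to them.

*Intermittency.* Consider Gaussian flows as in Section II with a small-scale cutoff, in any dimension $d\ge2$. Suppose that, as the cutoff is removed, $V$, $S_x$ and $S_t$ converge. Suppose the limits satisfy $S_x(r)\asymp r^{2H}$ and $S_t(\tau)\le C\tau^{2H}$ at small lags, for some $0<H<1$. The Gaussian flows of [7], frozen or not, are of this kind.

In that limit, (4) gives $\sigma\asymp\tau^H$, and (5) gives $S_0\ge cD(V\tau)$. Theorem 1 then yields

$$S\ge c\tau^{2H}-C\tau^{2H(1+H)}.$$

Combining this with the moment bound in (6) and Hölder's inequality, we obtain for small $\tau$

$$\langle|v(\tau)-v(0)|^q\rangle\asymp\tau^{qH}\qquad\text{for every }q>0 .$$

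This holds for both the upper and the lower limit in the cutoff. The Lagrangian and Eulerian Hurst exponents are therefore equal. The intermittency coefficient is zero, so the growth of flatness measured in the Gaussian flows of [7] must saturate.

*Corrsin's hypothesis.* For a Gaussian flow let $\mathcal C(x,t)=\langle u(0,0)\cdot u(x,t)\rangle$. Corrsin's approximation [8] is

$$S_C(\tau)=2V^2-2\langle\mathcal C(X(\tau),\tau)\rangle .$$

Formula (5) is the same expression with $\tau v(0)$ in place of $X(\tau)$.

For fixed $k$ and $\omega$, let $F(v)=\cos[(\omega+k\cdot v)\tau]$. Expand $F(v(t))$ about the time mean $X(\tau)/\tau$ and average over $0\le t\le\tau$. The linear term vanishes. Stationarity and (6) then give

$$|\langle F(v(0))\rangle-\langle F(X(\tau)/\tau)\rangle|\le C\min(1,|k|^2\tau^2\sigma^2).$$

Integrating over the spectrum and using Theorem 1, we get $|S-S_C|\le CD(\tau\sigma)$. For the fractional flows just considered, Corrsin's approximation is thus asymptotically exact in the inertial range, with relative error $O(\tau^{2H^2})$.

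*Dispersion.* Taylor's formula [1] can be written

$$\langle|X(t)|^2\rangle=V^2t^2-\int_0^t(t-\tau)S(\tau)\,d\tau .$$

Theorem 1 therefore gives the departure from ballistic spreading, with an explicit error. The long-time diffusivity depends on the tail of the velocity correlation, and our estimates do not determine it.
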